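\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\stmt}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\bigskip\noindent{\bf {\em Proof.}}\ }

\begin{document}

\title[Property $(X)$ for Lipschitz-Free Spaces]{Countably Additive Functionals and Property $(X)$ for Lipschitz-Free Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lipschitz-free space over $\R^n$ has property $(X)$ of Godefroy and Talagrand, which answers a question of Godefroy and Lerner. The same holds over $\ell_p$ ($1\le p<\infty$), over $L_p$ ($1<p<\infty$), over separable metric spaces of finite Nagata dimension, and over compact spaces which have finite Hausdorff dimension or lie in a reflexive space. All subspaces of these free spaces are therefore strongly unique preduals in every equivalent norm. We also construct a free space which has Pe\l czy\'nski's property $(V^*)$ and fails property $(X)$.
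\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $(M,d)$ be a complete separable metric space with a base point $0$, and let $\Lip_0(M)$ be the space of real Lipschitz functions on $M$ vanishing at $0$, with the norm
\[
\|f\| = \sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)}.
\]
The point evaluations span a predual of $\Lip_0(M)$, the Lipschitz-free space $\F(M)$ (\cite{We}). Call a continuous functional $\varphi$ on a dual Banach space $Z^*$ {\em countably additive} if
\[
\varphi\Big(w^*\text{-}\sum_n f_n\Big)=\sum_n\varphi(f_n)
\]
for every weakly unconditionally Cauchy series $\sum f_n$ in $Z^*$. The space $Z$ has {\em property $(X)$} of Godefroy and Talagrand \cite{GT} if every such functional belongs to $Z$. This is the Banach-space form of the Radon--Nikod\'ym theorem, and it makes $Z$ a strongly unique predual in every equivalent norm.

The space $\F(\R)=L_1$ has property $(X)$. Godefroy and Lerner \cite{GL} asked whether $\F(\R^n)$ has it for $n>1$ (see also the introduction of \cite{KP}). The partial results concern consequences of $(X)$. Work of Bourgain \cite{Bo} gives weak sequential completeness of $\F(\R^n)$ (\cite{CDW}). Pe\l czy\'nski's property $(V^*)$ has been proved for the free spaces over compact subsets of superreflexive spaces (\cite{KP}), over Hilbert spaces and Carnot groups (\cite{APQ}), and over spaces of finite Nagata dimension (\cite{JPPQ}). Aliaga, C\'uth and Vico \cite{ACV} showed that every $\F(M)$ is a strongly unique predual in its canonical norm. Their theorem is an isometric one: it applies to $\F(c_0)$, which contains $c_0$ (\cite{GK}) and so fails $(X)$.

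For commutants modulo normed ideals, which are non-commutative relatives of Lipschitz algebras, Voiculescu \cite{Vo} obtained property $(X)$ of the predual as follows. A functional is represented, by the Hahn--Banach theorem, in terms of the derivation which defines the norm. Multiplication by a quasicentral approximate unit, controlled by the Leibniz rule, then separates its weak$^*$ continuous part from its singular part. This Lebesgue decomposition makes the predual $L$-embedded, and Pfitzner's theorem \cite{Pf} gives $(X)$. Some free spaces are $L$-embedded (\cite{B2}), but $\F(\R^n)$ is not when $n>1$ (\cite{B1}), so the last step is unavailable here.

We use a similar representation, and approximate units of a different kind, to attach to a countably additive functional a measure $\mu$ on $M$ which controls its singular part. It then turns out that the functional respects every boundedly convergent series which is unconditional only infinitesimally and only $\mu$-almost everywhere. Such series can be produced by Mazur's lemma. In this way we prove that {\em $\F(\R^n)$ has property $(X)$ for every $n$}. More generally, {\em $\F(M)$ has property $(X)$ if $M$ lies in $\ell_p$, $1\le p<\infty$, or in $L_p$, $1<p<\infty$, if $M$ has finite Nagata dimension, and if $M$ is proper and either has finite Hausdorff dimension or lies in a reflexive space} (Theorem~4.1). The approximate units are needed: {\em there is a countable closed subset $M$ of a reflexive space such that $\F(M)$ has property $(V^*)$ and fails property $(X)$} (Theorem~5.1).

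Four sections follow. Section~\ref{sec2} fixes the notation and constructs the approximate units. Section~\ref{sec3} deals with the control measure, and Section~\ref{sec4} with property $(X)$ and unique preduals. The case of $\R^n$ is complete after Subsection~4.1. The counterexample is in Section~\ref{sec5}.

\section{Preliminaries}
\label{sec2}

\subsection{Lipschitz functions}

Scalars are real, $M$ is always complete and separable, and $B(x,r)$ is a closed ball. We call $M$ {\em proper} if these balls are compact. Let $\Lip(M)$ be the space of all Lipschitz functions on $M$, bounded or not. For $x\ne y$ put
\[
\Delta f(x,y)=\frac{f(x)-f(y)}{d(x,y)},
\]
so that $\|f\|=\sup|\Delta f|$ is a seminorm on $\Lip(M)$. The Leibniz rule reads
\[
\Delta(fg)(x,y)=f(x)\Delta g(x,y)+g(y)\Delta f(x,y).
\]
We regard $\Lip_0(M)$ as the quotient of $\Lip(M)$ by the constants. Thus a {\em functional} is a linear form on $\Lip(M)$ which is bounded for $\|\cdot\|$.

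We say that $f_n\to f$ {\em boundedly} if $f_n\to f$ pointwise and $\sup\|f_n\|<\infty$. The convergence is then uniform on compact sets. Since $\F(M)$ is separable, the Krein--\v Smulian theorem shows that a functional $\varphi$ lies in $\F(M)$ if and only if $\varphi(f_n)\to0$ whenever $f_n\to0$ boundedly.

The asymptotic Lipschitz constant is
\[
\lip f(x)=\inf_{r>0}\|f|_{B(x,r)}\|.
\]
It is a seminorm in $f$, it is upper semicontinuous in $x$, and it is at most $\|f\|$.

A {\em convex block sequence} of $(g_n)$ is a sequence whose $k$-th term is a convex combination of the $g_n$, $n\in I_k$, where $I_1<I_2<\dots$ are finite sets. By Mazur's lemma, a weakly convergent sequence in a Banach space has a norm convergent convex block sequence. Hence so does every bounded sequence in a Hilbert space.

\subsection{Property $(X)$}

A series $\sum z_n$ is weakly unconditionally Cauchy (wuC) if the sums $\sum_{n\le N}\pm z_n$ are bounded uniformly in $N$ and in the signs. In $\Lip(M)$ this says that $\sum_n|\Delta f_n|$ is a bounded function. A functional $\varphi$ is countably additive precisely when $\varphi(f)=\sum\varphi(f_n)$ for each wuC series with pointwise sum $f$.

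If $\sup\|f_n\|<\infty$ and the sets $\{f_n\ne0\}$ have bounded overlap, then $\sum f_n$ is wuC, because only boundedly many terms contribute at a given pair $(x,y)$. In particular, {\em every functional tends to $0$ along a bounded sequence for which the sets $\{f_n\neq0\}$ are disjoint}.

Property $(X)$ is invariant under isomorphisms. It passes to a closed subspace $Z_0\subset Z$, since a countably additive element of $Z_0^{**}$ is countably additive in $Z^{**}$, and $Z\cap Z_0^{\perp\perp}=Z_0$. A space $Z$ with property $(X)$ is a {\em strongly unique predual}: every surjective linear isometry of $Z^*$ onto a dual space is weak$^*$ continuous. It also has property $(V^*)$: a bounded subset of $Z$ is relatively weakly compact as soon as the terms of every wuC series in $Z^*$ tend to $0$ uniformly on it. For these two facts see \cite{GT}, \cite{HWW}.

\subsection{Cut-off functions}

For a nonempty set $C\subset M$ and $s>0$ put
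\[
\rho_C(x)=d(x,C),\qquad \chi^C_s=\min\big(1,(2-\rho_C/s)^+\big).
\]
Thus $\chi_s^C=1$ where $\rho_C\le s$, and $\chi_s^C=0$ where $\rho_C\ge2s$. If $|f|\le\sigma$ on $C$, then
\begin{equation}\label{cut}
\sup|\chi_s^Cf|\le\sigma+2s\|f\|,\qquad \|\chi_s^Cf\|\le3\|f\|+\sigma/s .
\end{equation}
Indeed, $|f(y)|\le\sigma+2s\|f\|$ when $\rho_C(y)\le2s$, and in the Leibniz rule for $\Delta(\chi_s^Cf)(x,y)$ we may assume by symmetry that $\rho_C(y)\le2s$.

For a nonempty compact set $K$ put
\[
\omega_K(x,y)=\max\big(d(x,y),\rho_K(x),\rho_K(y)\big).
\]
If $\lip h\le A$ on $K$ and $\e>0$, then a finite covering of $K$ by small balls gives an $s>0$ such that
\begin{equation}\label{near}
|\Delta h|\le A+\e\quad\text{where }\omega_K\le s .
\end{equation}
On the other hand, if $h$ vanishes where $\rho_K\ge2s$, then
\begin{equation}\label{far}
|\Delta h|\le\frac{4\sup|h|}{\omega_K}\quad\text{where }\omega_K\ge4s .
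\end{equation}
This holds because $\Delta h(x,y)\ne0$ forces $\omega_K(x,y)\le d(x,y)+2s$.

\subsection{Unconditional approximate units}

The following condition loosely resembles the existence of quasicentral approximate units in \cite{Vo}. We say that $M$ {\em has unconditional approximate units} if for all $R,\delta>0$ there is a nondecreasing sequence of Lipschitz functions $\theta_n:M\to[0,1]$ such that
\begin{itemize}
\item[(i)] $\theta_n\to1$ pointwise on $B(0,R)$,
\item[(ii)] the series $\sum(\theta_{n+1}-\theta_n)$ is wuC,
\item[(iii)] each set $\{\theta_n\ne0\}$ is covered by finitely many sets of diameter at most $\delta$.
\end{itemize}
The bound in (ii) may depend on $R$ and $\delta$. The condition passes to subsets and is invariant under bi-Lipschitz homeomorphisms.

The space $M$ has {\em finite Nagata dimension} if there are $N$ and $\gamma$ such that, for each $s>0$, it has a cover by sets of diameter at most $\gamma s$ in which no set of diameter less than $s$ meets more than $N$ members. Doubling spaces and metric trees are examples (\cite{LS}). By separability such a cover has countably many nonempty members $C_1,C_2,\dots$, and
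\begin{equation}\label{nag}
\#\{i:\rho_{C_i}(x)<s/3\}\le N\qquad(x\in M).
\end{equation}

\stmt{2.1. Proposition.}{\em
The space $M$ has unconditional approximate units if it is proper, if it has finite Nagata dimension, or if it has a bi-Lipschitz embedding into a closed subspace $E$ of $L_p$, $1\le p<\infty$, which has an unconditional basis.}

\pf If $M$ is proper, take $\theta_n=\chi_R^{\{0\}}$ for all $n$.

If $M$ has finite Nagata dimension, take a cover as above with $(\gamma+1)s\le\delta$ and put $\theta_n=\max_{i\le n}(1-3\rho_{C_i}/s)^+$. Conditions (i) and (iii) are clear. The increments have norm at most $6/s$, and by \eqref{nag} at most $N$ of them are nonzero at any point. This gives (ii).

In the last case we may assume that $M=E$. Let $(h_k)$ be the basis. For $x=\sum a_kh_k$ put $v(x)=(a_kh_k)_k\in L_p(\ell_2)$ and $x^{(n)}=\sum_{k\le n}a_kh_k$. By unconditionality and Khintchine's inequality we may use the norm $\|x\|_E=\|v(x)\|_{L_p(\ell_2)}$.

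Define $\pi:\ell_2\to\ell_1$ by $\pi(v)=(v_k^2\|v\|_2^{p-2})_k$ and $\pi(0)=0$. Its derivative at $v\neq0$ has norm at most $(p+2)\|v\|_2^{p-1}$. By H\"older's inequality, $P(x)=\int\pi(v(x))$ defines a map from $E$ into the positive cone of $\ell_1$ which is Lipschitz on bounded sets. Write $V_n(a)=\sum_{k>n}a_k$ for $a\in\ell_1$. If $0\le S'\le S$ and $S,\tau>0$, then $(S')^p\le\tau^pS^p+\tau^{-2}(S')^2S^{p-2}$. Integrating this inequality gives
\[
\|x-x^{(n)}\|_E^p\le\tau^p\|x\|_E^p+\tau^{-2}V_n(P(x)).
\]
So there is $c>0$ such that $\|x\|_E\le2R$ and $V_n(P(x))\le c$ imply $\|x-x^{(n)}\|_E\le\delta/4$.

Let $\Theta:[0,\infty)\to[0,1]$ be smooth and nonincreasing, with $\Theta(0)=1$ and $\Theta=0$ on $[c,\infty)$. Put
\[
\theta_n(x)=\chi_R^{\{0\}}(x)\,\Theta\big(V_n(P(x))\big).
\]
Then (i) holds. So does (iii), since for $\|x\|_E\le2R$ the vectors $x^{(n)}$ lie in a bounded finite-dimensional set. At a positive $a\in\ell_1$, the derivative of $\Theta(V_{n+1}(a))-\Theta(V_n(a))$ in a direction $b$ has modulus at most
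\[
\sup|\Theta'|\,|b_{n+1}|+\sup|\Theta''|\,a_{n+1}\|b\|_1 .
\]
Summing over $n$ shows that the increments of $\Theta\circ V_n\circ P$ form a wuC series on $B(0,3R)$. By the Leibniz rule so do those of $\theta_n$. A pair with one point outside $B(0,3R)$ contributes at most $1/R$ to $\sum|\Delta(\theta_{n+1}-\theta_n)|$, and (ii) follows.\qed

\section{The control measure}
\label{sec3}

\subsection{Concentration on compact sets}

{\em In this section $M$ has unconditional approximate units and $\varphi$ is a countably additive functional.} For a nonempty closed set $C$, let $I(C)$ be the space of Lipschitz functions vanishing on $C$. The first lemma corresponds to the norm convergence in Proposition~3.3 of \cite{Vo}.

\stmt{3.1. Lemma.}{\em
Uniformly for $f\in I(C)$ with $\|f\|\le1$, we have
\[
\lim_{j\to-\infty}\varphi(\chi^C_{2^j}f)=0,\qquad \lim_{j\to+\infty}\varphi(f-\chi^C_{2^j}f)=0 .
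\]}

\pf For $i\in{\mathbb Z}$ put $f_i=(\chi^C_{2^{i+1}}-\chi^C_{2^i})f$. This function vanishes outside $\{2^i<\rho_C<2^{i+2}\}$. By \eqref{cut}, the sum of the $f_i$ over any finite interval of integers has norm at most $6$. Hence $\sum f_i$ is wuC, and
\[
\varphi(\chi^C_{2^j}f)=\sum_{i<j}\varphi(f_i),\qquad \varphi(f-\chi^C_{2^j}f)=\sum_{i\ge j}\varphi(f_i).
\]
Suppose one of the assertions fails. Then there are $\e>0$, functions $f^{(n)}$ in the unit ball of $I(C)$, and finite intervals $J_n\subset{\mathbb Z}$ at mutual distance at least $2$, such that $g_n=\sum_{i\in J_n}f^{(n)}_i$ satisfies $|\varphi(g_n)|>\e$. This is impossible, since $\|g_n\|\le6$ and the sets $\{g_n\ne0\}$ are disjoint.\qed

\bigskip
The next proof follows the pattern of the compact reduction in \cite{ANPP}, which goes back to a lemma of Kalton \cite{K1}. Those results concern elements of $\F(M)$. It is the passage to a functional in $\F(M)^{**}$ that requires approximate units.

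\stmt{3.2. Lemma.}{\em
For every $\e>0$ there is a nonempty compact set $K$ such that $|\varphi(f)|\le\e\|f\|$ for all $f\in I(K)$.}

\pf It suffices to obtain the bound $16\e$. By Lemma~3.1 there is $R$ such that
\begin{equation}\label{ball}
|\varphi(f-\chi_R^{\{0\}}f)|\le\e\|f\|\quad\text{whenever }f(0)=0 .
\end{equation}
Let ${\mathcal G}$ be the space of Lipschitz functions vanishing at $0$ and outside $B(0,2R)$. If $g\in{\mathcal G}$ and $0\le\theta\le1$, then $\|\theta g\|\le(1+2R\|\theta\|)\|g\|$.

We claim that for all $\delta,\e'>0$ there is a finite set $F\ni0$ such that $|\varphi(g)|\le\e'\|g\|$ for each $g\in{\mathcal G}$ vanishing on $\{\rho_F\le\delta\}$. Let $(\theta_n)$ be an approximate unit for $2R$ and $\delta$. For $g\in{\mathcal G}$ the series $\sum(\theta_{n+1}-\theta_n)g$ is wuC by the Leibniz rule, so $\varphi(\theta_ng)\to\varphi(g)$. If the claim fails, then by (iii) we can choose inductively $g_k\in{\mathcal G}$ of norm one and integers $n_k$ such that $g_k$ vanishes on $\bigcup_{i<k}\{\theta_{n_i}\ne0\}$ and $|\varphi(\theta_{n_k}g_k)|>\e'$. The functions $\theta_{n_k}g_k$ are bounded in norm and are nonzero on disjoint sets. This contradiction proves the claim.

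Put $A_j=\prod_{1\le i\le j}(1+2^{i+1}R)$. Let $F_j$ be given by the claim for $\delta=2^{-j}$ and $\e'=2^{-j-1}\e/A_j$, and put
\[
D_j=\{x:\rho_{F_i}(x)\le2^{1-i}\text{ for }1\le i\le j\},\qquad K=\bigcap_jD_j .
\]
Every sequence $x_j\in D_j$ is totally bounded, so it has a cluster point in $K$. Hence $K$ is compact, and for each $s>0$ we have $D_j\subset\{\rho_K\le s\}$ when $j$ is large. Also $0\in K$.

Let $g_0\in{\mathcal G}$ vanish on $\{\rho_K\le s\}$, and put $g_j=\chi^{F_j}_{2^{-j}}g_{j-1}$. Then $\|g_j\|\le A_j\|g_0\|$, and the choice of $F_j$ gives $|\varphi(g_{j-1}-g_j)|\le2^{-j}\e\|g_0\|$. Since $g_j$ vanishes outside $D_j$, it is zero for large $j$. Therefore $|\varphi(g_0)|\le\e\|g_0\|$.

By \eqref{cut} and \eqref{ball} it follows that $|\varphi(f)|\le4\e\|f\|$ for every $f$ vanishing on some set $\{\rho_K\le s\}$. For $f\in I(K)$, apply this to $f-\chi^K_{2^j}f$, whose norm is at most $4\|f\|$, and let $j\to-\infty$ using Lemma~3.1.\qed

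\subsection{The singular part}

We now represent $\varphi$ through the derivation $\Delta$, as in Proposition~3.1 of \cite{Vo}. For Lipschitz functions this embedding is de Leeuw's (see \cite{We}). The outcome is that a failure of weak$^*$ continuity cannot be confined to an open set of small measure.

\stmt{3.1. Proposition.}{\em
There is a Borel probability measure $\mu$ on $M$ with the following property. For every $\e>0$ there is $\eta\in(0,1)$ such that
\[
\limsup_{n\to\infty}|\varphi(f_n)|\le\e\sup_n\|f_n\|
\]
whenever $K$ is compact, $\mu(M\setminus K)<\eta$, $f_n\in I(K)$, and $f_n\to0$ boundedly.}

\pf Let $L_j$ be the compact set given by Lemma~3.2 for $1/j$. Comparing $f$ with a norm-preserving extension of $f|_{L_j}$ gives
\[
|\varphi(f)|\le\|\varphi\|\,\|f|_{L_j}\|+2\|f\|/j .
\]
By the Hahn--Banach theorem, $\varphi$ is a sum of two linear forms dominated by the two terms on the right. The first form is a function of $\Delta(f|_{L_j})$. Extend it to the space of all bounded functions on $\{(x,y)\in L_j^2:x\ne y\}$ and take the modulus of the extension. We get a positive functional $\nu_j$ of norm at most $\|\varphi\|$ such that
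\[
|\varphi(f)|\le\nu_j(|\Delta f|)+2\|f\|/j .
\]
The restriction of $\nu_j$ to the continuous functions of the first variable is a measure $\mu_j$ on $L_j$. Let $\mu$ be the normalization of $\delta_0+\sum_j2^{-j}\mu_j$, where $\delta_0$ is the point mass at $0$.

Let $K\neq\emptyset$ be compact, and let $f_n\in I(K)$ tend to $0$ pointwise with $\|f_n\|\le1$. Suppose first that all $f_n$ vanish on $\{\rho_K\le s\}$ for one $s>0$. For $x,y\in L_j$ we have
\[
|\Delta f_n(x,y)|\le\min\big(1,2\rho_K(x)/s\big)+\frac4s\sup_{L_j}|f_n| .
\]
Indeed, if $\rho_K(x)<s/2$, then either $d(x,y)>s/2$ or $f_n(x)=f_n(y)=0$. Hence $\limsup|\varphi(f_n)|\le\mu_j(M\setminus K)+2/j$.

In general, apply this to $f_n-\chi^K_sf_n$ and let $s\to0$ through powers of $2$. By \eqref{cut} and the uniformity in Lemma~3.1,
\[
\limsup_{n\to\infty}|\varphi(f_n)|\le4\mu_j(M\setminus K)+8/j .
\]
As $\mu_j\le2^j(1+\|\varphi\|)\mu$, it remains to choose first $j$ and then $\eta$.\qed

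\bigskip
{\em A measure with this property will be called a control measure for $\varphi$.}

\subsection{Sequences which are unconditional almost everywhere}

Call a sequence $(g_n)$ in $\Lip(M)$ {\em $\mu$-unconditional} if the Borel function
\[
W=\sup_N\ \max_{\pm}\ \lip\Big(\sum_{n\le N}\pm(g_{n+1}-g_n)\Big)
\]
is finite $\mu$-almost everywhere. By convexity, the signs may be replaced by coefficients in $[-1,1]$. So passing to a subsequence does not increase $W$. The condition holds in particular when $\sum\lip(g_{n+1}-g_n)<\infty$ almost everywhere. The following proposition is the main step.

\stmt{3.2. Proposition.}{\em
Let $\mu$ be a control measure for $\varphi$. If $(g_n)$ is $\mu$-unconditional and $g_n\to f$ boundedly, then $\varphi(g_n)\to\varphi(f)$.}

\pf Assume $\|g_n\|\le1$ and put $u_n=f-g_n$, so that $\|u_n\|\le2$ and $\|u_n-u_m\|\le2$. Fix $\e>0$. The hypotheses pass to subsequences, so it is enough to find a subsequence along which $\limsup|\varphi(u_n)|\le36\e$.

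Take $\eta$ from Proposition~3.1. By inner regularity there are a compact set $K$ and $A<\infty$ such that $\mu(M\setminus K)<\eta$ and $W\le A$ on $K$. We choose a subsequence, still written $(u_n)$, and numbers $s_n>0$ such that
\begin{gather}
s_{n+1}\le s_n/4,\qquad |u_n|\le s_n\ \text{ on }K,\notag\\
\sum_{k<n}|\Delta(u_k-u_{k+1})|\le A+1\quad\text{where }\omega_K\le s_{n+1}.\label{sel}
\end{gather}
Start with $s_1=1$. Once $u_1,\dots,u_n$ are chosen, $s_{n+1}$ is obtained by applying \eqref{near} to the finitely many functions $\sum_{k<n}\pm(u_k-u_{k+1})$. Then $u_{n+1}$ can be chosen because the sequence tends to $0$ uniformly on $K$.

Put
\[
h_k=\chi^K_{s_k}\,(u_k-u_{k+1}).
\]
By \eqref{cut}, $\sup|h_k|\le6s_k$ and $\|h_k\|\le8$. Fix $x\ne y$, and let $n$ be the least index with $s_n<\omega_K(x,y)$. At this pair we estimate the terms in three groups.
\begin{itemize}
\item For $k>n$, \eqref{far} gives $|\Delta h_k|\le24\cdot4^{n-k}$. These bounds add up to $8$.
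\item The terms with $n-2\le k\le n$ contribute at most $24$.
\item For $k\le n-3$ the cut-off equals $1$ at $x$ and at $y$, so $\Delta h_k=\Delta(u_k-u_{k+1})$. Since $\omega_K(x,y)\le s_{n-1}$, \eqref{sel} bounds the sum of their moduli by $A+1$.
\end{itemize}
Thus $\sum_k|\Delta h_k|\le A+33$, and $\sum h_k$ is wuC on all of $M$. By countable additivity, the tails $H_m=\sum_{k\ge m}h_k$ satisfy $\varphi(H_m)\to0$.

In $\Delta H_m$ the terms of the third group telescope to a quantity of modulus at most $2$. So $\|H_m\|\le34$, a bound which does not depend on $A$. Moreover $H_m\to0$ uniformly, and $H_m=u_m$ on $K$. The functions $u_m-H_m$ therefore lie in $I(K)$, have norm at most $36$, and tend to $0$ pointwise. Proposition~3.1 gives
\[
\limsup_{m\to\infty}|\varphi(u_m)|=\limsup_{m\to\infty}|\varphi(u_m-H_m)|\le36\e,
\]
as required.\qed

\section{Property $(X)$ and unique preduals}
\label{sec4}

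\subsection{Subsets of Banach spaces}

A Banach space $Y$ has Pe\l czy\'nski's {\em property $(u)$} if for each weakly Cauchy sequence $(y_n)$ in $Y$ there is a wuC series $\sum z_j$ in $Y$ such that $y_n-\sum_{j\le n}z_j\to0$ weakly. Reflexive spaces have it trivially. So do spaces with an unconditional basis (\cite{AK}) and spaces which are $M$-ideals in their biduals, such as the compact operators on Hilbert space (\cite{HWW}, Ch.~III). The use of convex combinations of gradients below has its origin in Bourgain's argument \cite{Bo}.

\stmt{4.1. Proposition.}{\em
Assume that $M$ has unconditional approximate units and has a bi-Lipschitz embedding into a separable dual space $E=Y^*$, where $Y$ has property $(u)$. Then $\F(M)$ has property $(X)$.}

\pf We may assume that $M\subset E$. Let $\varphi$ be countably additive, with control measure $\mu$. Consider the functions on $E$ of the form
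\[
g(x)=G(\langle x,y_1\rangle,\dots,\langle x,y_m\rangle),\qquad G\in C^1(\R^m),\ y_i\in Y .
\]
Their derivatives are continuous maps $dg:E\to Y$, and $\lip(g|_M)(x)\le\|dg(x)\|_Y$. Let ${\mathcal C}$ be the convex set of those $g$ for which $\|dg\|_Y\le1$ on $E$. We write $\varphi(g)$ for $\varphi(g|_M)$.

\medskip
{\em Step 1. Every $f\in\Lip(M)$ with $\|f\|\le1$ is the pointwise limit on $M$ of a sequence in ${\mathcal C}$.} Let $F\subset M$ be finite and $\e>0$. For $a,b\in F$ choose $y_{ab}$ in the unit ball of $Y$ with $\langle b-a,y_{ab}\rangle\ge\|b-a\|_E-\e$. The function
\[
x\mapsto\min_{a\in F}\max_{b\in F}\big(f(a)+\langle x-a,y_{ab}\rangle\big)
\]
is within $\e$ of $f$ on $F$. As a function of the numbers $\langle x,y_{ab}\rangle$ it is $1$-Lipschitz for the supremum norm of $\R^{F\times F}$. Mollifying in these variables gives an element of ${\mathcal C}$ within $2\e$ of $f$ on $F$. The assertion follows since $M$ is separable.

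\medskip
{\em Step 2. Every sequence $(g_n)$ in ${\mathcal C}$ has a $\mu$-unconditional convex block sequence.} If $E=\R^n$, Mazur's lemma in $L_2(\mu;\R^n)$ gives convex blocks $\bar g_k$ with $\sum\|d\bar g_{k+1}-d\bar g_k\|_{L_2}<\infty$, and nothing more is needed.

In general, let $(e_i)$ be dense in the unit ball of $E$. Apply Mazur's lemma in $L_2(\mu;\ell_2)$ to the functions $(2^{-i}\langle e_i,dg_n\rangle)_i$. After passing to convex blocks we may assume that $(dg_n(x))$ is weakly Cauchy for all $x$ in a Borel set $M_0$ of full measure. Consider the pairs $(x,(z_j))\in M_0\times Y^{\mathbb N}$ such that $\sum z_j$ is wuC and
\[
\Big\langle e_i,\,dg_n(x)-\sum_{j\le n}z_j\Big\rangle\to0\quad\text{for every }i .
\]
They form a Borel set, whose sections over $M_0$ are nonempty by property $(u)$. The Jankov--von Neumann theorem (\cite{Ke}, 18.1) provides a $\mu$-measurable selection $x\mapsto(z_j(x))$. Put
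\[
w=\sup_N\max_\pm\Big\|\sum_{j\le N}\pm z_j\Big\|_Y,\qquad
\zeta_n=\frac1{1+w}\Big(dg_n-\sum_{j\le n}z_j\Big).
\]
Then $\|\zeta_n(x)\|_Y\le1$ and $\zeta_n(x)\to0$ weakly for $x\in M_0$. Since $E$ is a separable dual, the dual of $L_2(\mu;Y)$ is $L_2(\mu;E)$ (\cite{DU}). By dominated convergence, $\zeta_n\to0$ weakly in $L_2(\mu;Y)$.

Choose convex blocks $\bar\zeta_k$ of norm at most $2^{-k}$, and let $\bar g_k$ be the corresponding blocks of $(g_n)$. Then
\[
d\bar g_k=\sum_jc_{kj}z_j+(1+w)\bar\zeta_k,
\]
where $c_{kj}\in[0,1]$ is the total weight of the indices $n\ge j$ in the $k$-th block. For fixed $j$ it is nondecreasing in $k$, so $\sum_k|c_{k+1,j}-c_{kj}|\le1$. Consequently
\[
\Big\|\sum_{k\le N}\pm(d\bar g_{k+1}-d\bar g_k)\Big\|_Y\le w+2(1+w)\sum_k\|\bar\zeta_k\|_Y,
\]
and the right side is finite almost everywhere.

\medskip
{\em Step 3.} Let $g_n\in{\mathcal C}$ converge pointwise on $M$ to $f$. If $\varphi(g_n)\to c$ along a subsequence, then Step~2 and Proposition~3.2, applied to that subsequence, give $c=\varphi(f)$. Hence $\varphi(g_n)\to\varphi(f)$.

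Now let $f_n\to0$ pointwise, with $\|f_n\|\le1$. By Step~1 and what was just shown, there are $g_n\in{\mathcal C}$ such that $|\varphi(g_n)-\varphi(f_n)|<1/n$, and $|g_n-f_n|<1/n$ at the first $n$ points of a fixed dense sequence in $M$. Then $g_n\to0$ on $M$, so $\varphi(g_n)\to0$ and $\varphi(f_n)\to0$. Thus $\varphi\in\F(M)$.\qed

\subsection{Finite-dimensional metric spaces}

{\em In this subsection $M$ either has finite Nagata dimension or is a countable union of sets of finite Hausdorff dimension, and $\mu$ is a Borel probability measure on $M$.} There are no gradients here. We use instead the oscillations of a function on small, well separated sets. In the Nagata case these sets come from the familiar padded random partitions (see \cite{NS}, \cite{JPPQ}).

\stmt{4.1. Lemma.}{\em
For every $\e\in(0,1)$ there is $\eta\in(0,1)$ with the following property. For each $\delta>0$ there are finitely many nonempty closed sets $A_i$ and numbers $r_i\in(0,\delta]$ such that $\diam A_i\le r_i$, the sets $\{\rho_{A_i}<2\eta r_i\}$ are disjoint, and $\mu(\bigcup A_i)\ge1-\e$.}

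\pf Suppose that $M$ has finite Nagata dimension. Take a cover $(C_i)$ as in \eqref{nag} with $(\gamma+1)s=\delta$, and put $\sigma=\e s/(16N)$. For $0<t<s/4$ let
\[
A_i=\{x:\rho_{C_i}(x)\le t-\sigma\text{ and }\rho_{C_j}(x)\ge t+\sigma\text{ for }j<i\}.
\]
These sets have diameter at most $\delta$ and mutual distances at least $2\sigma$. If $x$ lies in none of them, then $|\rho_{C_j}(x)-t|<\sigma$ for some $j$. By \eqref{nag} this happens for a proportion at most $8N\sigma/s=\e/2$ of the values of $t$. By Fubini's theorem, $\mu(\bigcup A_i)\ge1-\e/2$ for some $t$. Keep a sufficiently large finite subfamily, and take $r_i=\delta$ and $\eta=\e/(32N(\gamma+1))$.

In the other case, choose a Borel set $M'$ of Hausdorff dimension less than some finite $\alpha$, with $\mu(M\setminus M')<\e/3$. Let $\lambda$ be the restriction of $\mu$ to $M'$. The set of $x\in M'$ such that $\lambda(B(x,r))\le r^\alpha$ for all $r\le1/m$ is $\lambda$-null, because $M'$ has $\alpha$-dimensional Hausdorff measure zero. So, with $D=10^{\alpha+1}$, for $\lambda$-almost every $x$ there are arbitrarily small $r\le\delta/4$ such that
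\[
\lambda(B(x,10r))\le D\lambda(B(x,r));
\]
otherwise we would have $\lambda(B(x,r))=O(r^{\alpha+1})$.

Fix an integer $q\ge3D/\e$. For such $x$ and $r$, one of the radii $R=r(1+k/q)$, $1\le k\le q$, satisfies
\[
\lambda\big(B(x,R)\setminus B(x,R-r/q)\big)\le\frac1q\lambda(B(x,2r))\le\frac\e3\lambda(B(x,R)).
\]
Call these balls $B(x,R)$ good. They satisfy $\lambda(B(x,5R))\le D\lambda(B(x,R))$. By the $5r$-covering lemma (\cite{He}, Theorem~1.2), every open set $U$ contains finitely many disjoint good balls of total measure at least $\lambda(U)/(2D)$. Removing these balls and repeating, we obtain finitely many disjoint good balls whose complement has $\lambda$-measure less than $\e/3$. For each of them take $A_i=B(x,R-r/q)$ and $r_i=4r$. The assertion holds with $\eta=1/(8q)$.\qed

\bigskip
Call $f\in\Lip(M)$ {\em $\e$-flat} if there are $g_n\to f$ boundedly with $\int\lip g_n\,d\mu\le\e$ for all $n$. This is a relaxation of the kind used to define Sobolev spaces on metric measure spaces. The comparison with a discrete quadratic energy in the next proof is modeled on the reflexivity proof in \cite{ACD}.

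\stmt{4.2. Lemma.}{\em
If $f_n\to0$ boundedly and $\e>0$, then some convex combination of the $f_n$ is $\e$-flat.}

\pf We may assume that $\|f_n\|\le1$ and $\e<1$, and it suffices to find a $16\e$-flat combination. Take $\eta$ from Lemma~4.1. For each integer $l\ge1$ take the sets $A_i$ and numbers $r_i$ corresponding to $\delta=1/l$, choose $a_i\in A_i$, and define a linear map $T_l:\Lip(M)\to L_2(\mu)$ by
\[
T_lh=\sum_i1_{A_i}\frac{h-h(a_i)}{r_i}.
\]
Then $|T_lh|\le\|h\|$. If $\|h\|\le2$, let $h_i$ be the truncation of $h-h(a_i)$ to $[-\eta r_i,\eta r_i]$, and put
\[
S_lh=h-\sum_i\chi^{A_i}_{\eta r_i}h_i .
\]
The terms of the sum have norm at most $3$ and are nonzero on disjoint sets. Hence $\|S_lh\|\le8$ and $\sup|S_lh-h|\le1/l$. Also, $S_lh$ is constant near each $x\in A_i$ at which $|T_lh(x)|<\eta$. Therefore
\begin{equation}\label{flat}
\int\lip(S_lh)\,d\mu\le8\big(\e+\eta^{-2}\|T_lh\|_{L_2}^2\big).
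\end{equation}

Let $Q(h)$ be the limit of $\|T_lh\|_{L_2}$ along a fixed free ultrafilter. This is a Hilbertian seminorm, and $Q(h)\le\|h\|$. By Mazur's lemma $(f_n)$ has a $Q$-Cauchy convex block sequence $(\bar f_n)$. Fix $n$ such that $Q(\bar f_n-\bar f_m)^2<\eta^2\e$ for all $m>n$. For each such $m$ choose $l(m)\ge m$ with $\|T_{l(m)}(\bar f_n-\bar f_m)\|_{L_2}^2<\eta^2\e$. As $m\to\infty$, the functions $S_{l(m)}(\bar f_n-\bar f_m)$ converge boundedly to $\bar f_n$. By \eqref{flat}, $\bar f_n$ is $16\e$-flat.\qed

\bigskip
To iterate this lemma we must keep the norms of the remainders from growing. This is done by averaging over widely separated cut-offs.

\stmt{4.3. Lemma.}{\em
Let $0<\e\le1/4$ and $\e'>0$, and let $f$ be $\e^2$-flat. There is an $\e'$-flat function $f'$ such that $\sup|f'|\le\e'$, $\|f'\|\le\|f\|+4\e$, and $\lip(f-f')\le2\e$ outside a set of measure at most $2\e$.}

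\pf Let $g_n\to f$ boundedly, with $\int\lip g_n\,d\mu\le\e^2$. A convex block sequence of $(\lip g_n)$ converges almost everywhere to a function $w\ge0$ with $\int w\,d\mu\le\e^2$. Then $\mu(w>\e)\le\e$. Replace $(g_n)$ by the corresponding convex blocks. By the convexity of $\lip$ and Egorov's theorem, there is a compact set $K$ with $\mu(M\setminus K)\le2\e$ such that, after finitely many terms are discarded, $\lip g_n\le2\e$ on $K$.

Put $s_n=1/n+\sup_K|f-g_n|$ and $v_n=\chi^K_{s_n}(f-g_n)$. By \eqref{cut}, $v_n\to0$ uniformly and $B=\sup\|v_n\|$ is finite. Near $K$ we have $v_n=f-g_n$. So on $K$,
\begin{equation}\label{onK}
\lip(f-v_n)\le2\e,\qquad \lip v_n\le\|f\|+2\e .
\end{equation}
Let $E_n$ be the set of pairs at which $|\Delta v_n|>\|f\|+3\e$. By \eqref{near}, $\omega_K$ is bounded away from $0$ on each $E_n$. By \eqref{far}, on $E_n$ we have $\omega_K\le\max(4s_n,\,4\sup|v_n|/(3\e))$, which tends to $0$. Passing to a subsequence, we may assume that the $E_n$ are disjoint.

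Fix an integer $q\ge\max(1,B/\e)$. The averages of $(v_n)$ over successive blocks of length $q$ have norm at most $\|f\|+4\e$ and tend to $0$ uniformly. Lemma~4.2, applied to a tail of the sequence of averages, gives an $\e'$-flat convex combination $f'$ with $\sup|f'|\le\e'$. The norm bound and the first inequality in \eqref{onK} pass to $f'$ by convexity.\qed

\stmt{4.2. Proposition.}{\em
Assume that $M$ has unconditional approximate units, and that it has finite Nagata dimension or is a countable union of sets of finite Hausdorff dimension. Then $\F(M)$ has property $(X)$.}

\pf Let $\varphi$ be countably additive, with control measure $\mu$, and suppose that $\varphi\notin\F(M)$. Then there are $c>0$ and $f_n\to0$ pointwise, $n\ge2$, with $\|f_n\|\le1$ and $\varphi(f_n)\ge c$. Applying Lemma~4.2 to the tails of this sequence, we may assume that $f_n$ is $4^{-n}$-flat.

Fix $n$ and put $f_{n,n}=f_n$. For $k\ge n$ obtain $f_{n,k+1}$ from $f_{n,k}$ by Lemma~4.3, with $\e=2^{-k}$ and $\e'=4^{-k-1}$. Then $\|f_{n,k}\|\le3$, $\sup|f_{n,k+1}|\le4^{-k-1}$, and
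\[
\mu\big(\lip(f_{n,k}-f_{n,k+1})>2^{1-k}\big)\le2^{1-k}.
\]
By the Borel--Cantelli lemma, $(f_{n,k})_k$ is $\mu$-unconditional. Proposition~3.2 gives $\varphi(f_{n,k})\to0$ as $k\to\infty$.

Choose $k(n)>n$ with $|\varphi(f_{n,k(n)})|\le c/2$, and put $g_n=f_n-f_{n,k(n)}$. Then $g_n\to0$ boundedly, $\varphi(g_n)\ge c/2$, and
\[
\mu(\lip g_n>2^{2-n})\le2^{2-n}.
\]
So $(g_n)$ is also $\mu$-unconditional. Proposition~3.2 gives $\varphi(g_n)\to0$, a contradiction.\qed

\subsection{Uniqueness}

We can now collect the cases in which both the approximate units and the approximating sequences are available.

\stmt{4.1. Theorem.}{\em
Let $M$ be a complete separable metric space. Then $\F(M)$ has property $(X)$ in each of the following cases.
\begin{itemize}
\item[(a)] $M$ has a bi-Lipschitz embedding into a closed subspace of $L_p$, $1\le p<\infty$, with an unconditional basis. This includes $\R^n$, the spaces $\ell_p$ for $1\le p<\infty$, and the spaces $L_p[0,1]$ for $1<p<\infty$.
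\item[(b)] $M$ has finite Nagata dimension.
\item[(c)] $M$ is proper and is a countable union of sets of finite Hausdorff dimension.
\item[(d)] $M$ is proper and has a bi-Lipschitz embedding into a reflexive space, or into a separable dual of a space with property $(u)$, such as the trace class.
\end{itemize}}

\pf In each case $M$ has unconditional approximate units, by Proposition~2.1. Cases (b) and (c) follow from Proposition~4.2. Case (d) follows from Proposition~4.1, after replacing a reflexive space by the closed span of $M$. In case (a) the subspace does not contain $c_0$, so by James's theorem its unconditional basis is boundedly complete. It is then isomorphic to the dual of a space with an unconditional basis (\cite{AK}, Ch.~3), and Proposition~4.1 applies again.\qed

\bigskip
The facts recalled in Subsection~2.2 now give the following.

\stmt{4.1. Corollary.}{\em
Let $M$ be as in Theorem~$4.1$. Every Banach space isomorphic to a closed subspace of $\F(M)$ is a strongly unique predual. In particular, $\Lip_0(M)$ has a strongly unique predual in every equivalent weak$^*$ lower semicontinuous norm, and all surjective linear isometries of such a norm are weak$^*$ continuous.}

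\stmt{4.1. Remark.}C\'uth and Kalenda \cite{CK} proved that the free space over a separable Banach space is complemented in its bidual only when that space is isomorphic to a Hilbert space. So for $p\ne2$ the space $\F(\ell_p)$ is not $L$-embedded in any equivalent norm, although it has property $(X)$ by Theorem~4.1. We do not know whether every separable superreflexive space has unconditional approximate units. By Proposition~4.1 this would give property $(X)$ for its free space.

\section{A space without approximate units}
\label{sec5}

\subsection{The space}

Let $D$ be the set of finitely supported sequences of dyadic rationals in $[0,1]$ whose maximum is $1$, with the supremum metric. Let $M$ consist of those $x\in D$ for which, with $m=\min\operatorname{supp}x$, the support has at most $m$ elements and $2^mx$ is integer valued. The base point is the first unit vector $e_1$.

If $x_j=1$, then each $x'\in M$ with $d(x,x')<1$ has $x'_j\neq0$, so $2^jx'$ is integer valued. Thus every open ball of radius $1$ is uniformly separated, and $M$ is countable, complete and discrete.

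Tsirelson's original reflexive space $T^*$ has a normalized $1$-unconditional basis such that $\|\sum_{n\in A}e_n\|_{T^*}\le2$ whenever $\#A\le\min A$ (\cite{CS}). Hence $d(x,x')\le\|x-x'\|_{T^*}\le4d(x,x')$ on $M$, and $M$ is bi-Lipschitz equivalent to a closed subset of $T^*$.

\subsection{Mass at infinity in $\ell_1$}

All limits below are taken along one free ultrafilter on ${\mathbb N}$. For ${\bf n}=(n_1<\dots<n_N)$ we write $\lim_{\bf n}$ for $\lim_{n_1}\cdots\lim_{n_N}$. Let $Q_m$ be the projection of $\ell_1$ onto the first $m$ coordinates. Let $F$ be a bounded $\ell_1$-valued function of ${\bf n}$, defined when $n_1$ is large. Denote by $b(F)\in\ell_1$ its coordinatewise limit, and put
\[
c_i(F)=\lim_{n_1}\cdots\lim_{n_i}\ \lim_m\ \lim_{n_{i+1}}\cdots\lim_{n_N}\|Q_mF({\bf n})\|_1\qquad(0\le i\le N).
\]
Let $a(F)\in\ell_1$ have the coordinates $a_i(F)=c_i(F)-c_{i-1}(F)$ for $1\le i\le N$, and zeros afterwards.

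Then $a_i(F)$ is the iterated limit of $\|(Q_{m_i}-Q_{m_{i-1}})F({\bf n})\|_1$ over $m_0<n_1<m_1<\dots<n_N<m_N$. So $a_i(F)\ge0$, and
\begin{equation}\label{ab}
\max\big(\|a(F)-a(F')\|_1,\|b(F)-b(F')\|_1\big)\le\lim_{\bf n}\|F-F'\|_1 .
\end{equation}
Since $c_0(F)=\|b(F)\|_1$ and $c_N(F)=\lim_{\bf n}\|F\|_1$, for each $m$ we have
\begin{equation}\label{tail}
\lim_{\bf n}\|(I-Q_m)F\|_1=\|(I-Q_m)b(F)\|_1+\|a(F)\|_1 .
\end{equation}
Finally, if $F$ does not depend on $n_i$, then $a_i(F)=0$, and deleting this variable changes neither $b(F)$ nor the list of the other $a_j(F)$.

For $k$ a power of $2$ and ${\bf n}=(n_1<\dots<n_{2k})$ put
\[
\tau_k({\bf n})=\frac1k\sum_{i=1}^k1_{(n_i,\,n_{k+i}]}\in D .
\]
Define a mean on the bounded functions on $D$ by
\[
L(h)=\lim_j\lim_{\bf n}h(\tau_{2^j}({\bf n})).
\]
The next proof uses Kalton's interlacing argument \cite{K2}.

\stmt{5.1. Lemma.}{\em
If $P:D\to\ell_1$ is Lipschitz, then $L(\|(I-Q_m)P\|_1)\to0$ as $m\to\infty$.}

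\pf Assume that $P$ is $1$-Lipschitz, and put $F_k=P\circ\tau_k$. The $l$-th coordinate of $\tau_k({\bf n})$ is $\min(c,2k-c)/k$, where $c=\#\{i:n_i<l\}$.

If $n_1<n_1'<\dots<n_{2k}<n'_{2k}$, it follows that $d(\tau_k({\bf n}),\tau_k({\bf n}'))\le1/k$. Regard $F_k({\bf n})$ and $F_k({\bf n}')$ as functions of these $4k$ variables. Their vectors $a$ are disjointly supported, so \eqref{ab} gives $\|a(F_k)\|_1\le1/k$.

Similarly, $\tau_{2k}(n_1,n_2,\dots,n_{4k})$ and $\tau_k(n_2,n_4,\dots,n_{4k})$ are at distance at most $1/k$. So $\|b(F_{2k})-b(F_k)\|_1\le1/k$, and $b(F_{2^j})$ converges in norm to some $b\in\ell_1$. By \eqref{tail}, $L(\|(I-Q_m)P\|_1)=\|(I-Q_m)b\|_1$, which tends to $0$.\qed

\subsection{The functional}

Composing $L$ with a second limit, which spreads out the coordinates, moves it from $D$ to $M$.

\stmt{5.1. Theorem.}{\em
For the space $M$ of Subsection~$5.1$, $\F(M)$ has property $(V^*)$ and fails property $(X)$.}

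\pf By \cite{APQ}, the free space over a complete, locally compact, purely $1$-unrectifiable metric space has property $(V^*)$. This applies to $M$, which is complete, discrete and countable.

For $t\in D$ supported in $\{1,\dots,N\}$ put $t[{\bf n}]=\sum_{i\le N}t_ie_{n_i}$. This point lies in $M$ when $n_1$ is large. For a bounded function $f$ on $M$ define
\[
\varphi(f)=L\Big(t\mapsto\lim_{\bf n}f(t[{\bf n}])\Big).
\]
The inner limit does not depend on the choice of $N$. The form $\varphi$ is positive, and it is continuous on $\Lip_0(M)$ because $M$ is bounded. The functions $g_m(x)=\max_{i>m}x_i$ lie in the unit ball of $\Lip_0(M)$ and tend to $0$ pointwise, while $\varphi(g_m)=1$. So $\varphi\notin\F(M)$.

Let $\sum f_i$ be a wuC series in $\Lip_0(M)$. Then $p=(f_i)_i$ is a Lipschitz map from $M$ to $\ell_1$. Put $F_t({\bf n})=p(t[{\bf n}])$, $A(t)=a(F_t)$ and $B(t)=b(F_t)$. These vectors do not depend on $N$, and by \eqref{ab} the maps $A,B:D\to\ell_1$ are Lipschitz. By \eqref{tail},
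\[
\varphi\Big(\sum_{i>m}|f_i|\Big)=L\big(\|(I-Q_m)B\|_1\big)+L\big(\|A\|_1\big).
\]
The first term tends to $0$ by Lemma~5.1. For the second, note that $A_i(t)=0$ when $t_i=0$, since $F_t$ is then independent of $n_i$. The first $m$ coordinates of $\tau_k({\bf n})$ vanish when $n_1\ge m$. Hence $L(\|Q_mA\|_1)=0$ for all $m$, and Lemma~5.1 gives $L(\|A\|_1)=0$.

By positivity, $\varphi(\sum_{i>m}f_i)\to0$. So $\varphi$ is countably additive, and $\F(M)$ fails property $(X)$.\qed

\stmt{5.1. Remark.}The space $M$ lies in a reflexive space and has Hausdorff dimension zero. So the hypothesis on approximate units cannot be removed from Proposition~4.1 or from Proposition~4.2. Also, every compact subset of $M$ is finite. Thus property $(X)$ of a free space is not determined by the compact subsets of the metric space, in contrast with weak sequential completeness (\cite{ANPP}).

\end{document}
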